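# Disproving and Deciding Almost-Sure Termination of Probabilistic Term Rewriting via Weighted Occurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassing, Nagel, Schlecht, and Giesl disprove (positive) almost-sure termination of probabilistic term rewriting by counting the occurrences of a looping term. We give one criterion that contains their three occurrence criteria for finite trees, applies to arbitrary looping terms, and is strictly stronger. It weights each occurrence by the factor by which its context can multiply the probability of a long computation. For context-free systems, whose rules may be non-deterministic and may copy and erase arguments, these weights are optimal. Together with a syntactic loop test, the criterion characterizes almost-sure termination, which is therefore decidable in polynomial space. In contrast, the problem is undecidable for ground systems. We also decide positive almost-sure termination of context-free systems that are right-linear or have at most one rule per symbol.

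## 1 Introduction

A single loop refutes termination of an ordinary program. For a probabilistic program this is not enough, since the loop may be left with probability 1. Here one asks whether all computations stop with probability 1 (*almost-sure termination*, AST), or even after finitely many steps in expectation (*positive* AST, PAST).

For probabilistic term rewrite systems (PTRSs) [1,2], the first techniques to refute these properties are due to Kassing, Nagel, Schlecht, and Giesl [10]. They rewrite a term $t$ and count the instances of $t$ in the results. An expected count above 1 refutes AST, and a count of at least 1 refutes PAST. Nested instances may be counted only if $t$ is linear or no variable occurrence is lost, and every instance contributes 1. Their conclusion raises the question of which classes of PTRSs have decidable AST or PAST.

**Contribution.** We replace the count by a calculus of weighted occurrences. The resulting criterion (Thm. 5) holds for all PTRSs and all finite sets of looping terms. It implies the three occurrence theorems of [10] for finite trees, and it handles a system on which they fail for every term and every tree (Prop. 7).

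We then prove that the criterion, with a syntactic loop test, is *complete* for AST of systems whose left-hand sides have the form $f(x_1,\dots,x_k)$ (Thm. 10). This gives a decision procedure (Cor. 11), which cannot be extended to ground systems (Thm. 12). For PAST, we characterize two subclasses (Thm. 13) and show that this characterization fails on the whole class (Prop. 15).

**Related Work.** The closest work is [10]. It also contains a technique based on pattern terms, which we do not claim to subsume. Interpretations were introduced as a sufficient criterion for PAST of PTRSs in [1]; we prove converses. The effect of duplicating rules on the choice of strategy is studied in [9].

Without duplication, context-free PTRSs are essentially controlled branching processes, for which polynomial-time algorithms are known [5,6]. So the new case of our decidability results is the one with duplication. For probabilistic recursion schemes, AST is decidable at first order and for some higher-order fragments [4,11]. There the evaluation strategy is fixed, whereas here an adversary chooses both the position and the rule.

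Several ingredients of our proofs are known. Evaluating an argument before it is erased is the idea behind perpetual strategies [16]. Combining a supermartingale with a variant follows [13,14]. Thm. 12 uses the simulation of probabilistic automata by recursion from [6] and a neutral exit as in [12].

**Structure.** Sect. 2 fixes notation. Sect. 3 presents the criterion. Sect. 4 and 5 treat decidability of AST and PAST, and Sect. 6 concludes. All proofs are in App. A.

## 2 Preliminaries

### 2.1 Probabilistic Rewriting

We consider terms over a finite signature. Let $\mathcal V(s)$ be the set of variables of $s$, and let $|s|_x$ be the number of occurrences of $x$ in $s$. A *PTRS* $\mathcal P$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where $\ell$ is not a variable, $\mathcal V(r_j)\subseteq\mathcal V(\ell)$, $p_j>0$, and $\sum_jp_j=1$. We call the $r_j$ the *outcomes* of the rule. The rule induces the steps $C[\ell\sigma]\to\{p_j:C[r_j\sigma]\}_j$ for all contexts $C$ and substitutions $\sigma$. We abbreviate $\{1:r\}$ by $r$ and write $p_{\min}$ for the least probability in $\mathcal P$. In algorithmic statements, probabilities are rational.

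A *rewrite sequence tree* (RST) $\mathfrak T$ is a possibly infinite tree with node labels $(p_v:t_v)$. Its root has probability 1, and every inner node $v$ satisfies $t_v\to\{p_u/p_v:t_u\}_u$, where $u$ ranges over its children. Leaves need not be normal forms. The depth of $v$ is $d(v)$. A term is *reachable* from $s$ if it labels a node of an RST with root $s$.

An RST defines a random maximal path, its *run*. The expected length of the run is $\operatorname{edl}(\mathfrak T)=\sum_{v\text{ inner}}p_v$. A term is *AST* if the run of every RST with this root is almost surely finite. The system $\mathcal P$ is *AST* if all terms are, and it is *PAST* if all RSTs have finite $\operatorname{edl}$.

### 2.2 Counting Occurrences

An *occurrence* of $t$ in $s$ is a position where $s$ has an instance of $t$. Two occurrences *overlap* if they have the form $\pi$ and $\pi.\pi'$ for a non-variable position $\pi'$ of $t$. Let $\operatorname{maxNO}(t,s)$ be the largest number of pairwise non-overlapping occurrences. Let $\operatorname{maxOO}(t,s)$ be the largest number of occurrences none of which lies above another. An RST with root $t$ is *non-variable-decreasing* (nvd) if $|t_v|_x\ge|t|_x$ for all leaves $v$ and all $x$.

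**Theorem 1 (Occurrence Criteria [10]).** *Let $\mathfrak T$ be an RST of positive height with root $t$. Let $\#=\operatorname{maxNO}$ if $t$ is linear or $\mathfrak T$ is nvd, and $\#=\operatorname{maxOO}$ otherwise. If $\sum_{v\text{ leaf}}p_v\cdot\#(t,t_v)$ exceeds 1, then $\mathcal P$ is not AST. If it is at least 1, then $\mathcal P$ is not PAST.*

## 3 Disproving AST and PAST via Weighted Occurrences

Two examples show what the count in Thm. 1 misses.

*Example 2 (Variables Need Different Treatment).* Let $\mathcal P_1$, over the signature $\{\mathsf f,\mathsf s,\mathsf 0\}$, have the rule
$$\mathsf f(x,y,y)\to\{\tfrac23:\mathsf f(\mathsf f(x,\mathsf s(y),\mathsf s(y)),\mathsf s(y),\mathsf s(y)),\ \tfrac13:\mathsf 0\}.$$
Its left-hand side is not linear, and it erases variables. Still, the inner occurrence lies at the position of $x$, so it can be evaluated without destroying the outer one.

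*Example 3 (Contexts Multiply Occurrences).* For $0<p<1$, let $\mathcal P_2$ have the rules
$$\mathsf a\to\{p:\mathsf h(\mathsf a,\mathsf a),\ 1-p:\mathsf 0\},\qquad \mathsf h(x,y)\to\mathsf c(x,x),\qquad \mathsf h(x,y)\to\mathsf c(y,y).$$
The symbol $\mathsf h$ can double either argument, but not both. However, one may evaluate the arguments for a while and then double the one that has grown. Growth is rare, so the two arguments hardly ever compete. We will see that the correct weight of $\mathsf h(\mathsf a,\mathsf a)$ is 4.

We record such information in *forms* $L=L_0+\sum_xL_x\,x$ with non-negative real coefficients. The constant $L_0$ is the weight of the loops in a term. The coefficient $L_x$ is the factor applied to loops that are substituted for $x$.

**Definition 4 (Weighted Occurrences).** Fix a finite non-empty set $\mathcal L$ of terms with weights $w_t>0$ for $t\in\mathcal L$. The relation $s\sqsupseteq L$ is generated by the following rules.

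- **(Base)** $s\sqsupseteq\sum_x|s|_x\,x$.
- **(Loop)** $t\sqsupseteq w_t+\sum_xk_x\,x$ if $t\in\mathcal L$, $k_x\in\mathbb N$, and $|u|_x\ge k_x$ for all $x$ and all $u$ reachable from $t$.
- **(Inst)** If $s\sqsupseteq L$ and $x\sigma\sqsupseteq K^x$ for all $x\in\mathcal V(s)$, then $s\sigma\sqsupseteq L_0+\sum_xL_xK^x$.
- **(Step)** If $s\to\{p_j:s_j\}_j$ and $s_j\sqsupseteq L^j$ for all $j$, then $s\sqsupseteq\sum_jp_jL^j$.
- **(Look)** If $|s|_x=1$, $s\sqsupseteq L$, and $s\sqsupseteq K$, then $s\sqsupseteq L'$, where $L'$ is $L$ with the coefficient of $x$ replaced by $K_x$.

An application of (Look) is *in place* if its second premise is an instance of (Base).

In (Loop), one can always take $k_x=0$. An application of (Look) in place means that the argument at $x$ is evaluated first. The general rule expresses the look-ahead of Ex. 3, and its two premises may come from incompatible rewrite steps.

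**Theorem 5 (Disproving (P)AST via Weighted Occurrences).** *Let $\mathcal P$ be any PTRS. For each $t\in\mathcal L$, let $\mathfrak T_t$ be a finite RST of positive height with root $t$, and let $t_v\sqsupseteq L^v$ for each of its leaves $v$. Put*
$$E_t=\sum_{v\text{ leaf of }\mathfrak T_t}p_v\,L^v_0.$$

*(a) If $E_t>w_t$ for all $t\in\mathcal L$, then $\mathcal P$ is not AST.*

*(b) If $E_t\ge w_t$ for all $t\in\mathcal L$ and (Look) is only used in place, then $\mathcal P$ is not PAST.*

*Example 6.* For $\mathcal P_1$, give $t=\mathsf f(x,y,y)$ weight 1. Then (Loop) and (Look) yield $t\sqsupseteq1+x$. By (Inst), the first outcome has the form $2+x$. So $E_t=4/3$, and $\mathcal P_1$ is not AST.

For $\mathcal P_2$, give $\mathsf a$ weight 1. We have $\mathsf h(x,y)\sqsupseteq2x$ and $\mathsf h(x,y)\sqsupseteq2y$ by (Step), hence $\mathsf h(x,y)\sqsupseteq2x+2y$ by (Look). So $E_{\mathsf a}=4p$, and $\mathcal P_2$ is not AST for $p>1/4$. On the same one-step tree, Thm. 1 requires $p>1/2$.

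Larger trees can improve the count in Thm. 1, but they do not always close the gap.

**Proposition 7 (Comparison).** *For finite trees, Thm. 1 follows from Thm. 5. On the other hand, no finite or infinite RST allows Thm. 1 to disprove AST or PAST of $\mathcal P_1$.*

## 4 Deciding AST Based on Linear Interpretations

We now show that our weights are optimal when rules do not inspect their arguments.

**Definition 8 (Context-Free PTRS, Trap).** A PTRS is *context-free* if every left-hand side is a *flat term* $f(\bar x)=f(x_1,\dots,x_k)$ with distinct variables. We say that $f$ *calls* $g$ if $g$ occurs in an outcome of a rule for $f$. A *class* is a strongly connected component of this call graph. A *trap* is a non-empty set $\Gamma$ of symbols such that every $f\in\Gamma$ has a rule all of whose outcomes contain a symbol from $\Gamma$.

There is no restriction on the right-hand sides or on the number of rules per symbol. In the following, we compute in $[0,\infty]$ with $0\cdot\infty=0$.

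**Definition 9 (Certificate).** An *interpretation* consists of multipliers $m_{f,i}\in[1,\infty]$ and constants $b_f\in[0,\infty]$. It maps terms to forms, possibly with infinite coefficients, by
$$[x]=x,\qquad [f(s_1,\dots,s_k)]=b_f+\sum_im_{f,i}[s_i].$$
It is a *certificate* for a class $S$ if $0<b_f<\infty$ for $f\in S$, $b_f=0$ for $f\notin S$, and every rule $f(\bar x)\to\{p_j:r_j\}_j$ satisfies
$$m_{f,i}\ge\sum_jp_j[r_j]_{x_i}\quad\text{for all }i,\tag{1}$$
$$b_f\ge\sum_jp_j[r_j]_0\quad\text{if }f\in S.\tag{2}$$

**Theorem 10 (Characterizing AST).** *For a context-free PTRS $\mathcal P$, the following are equivalent.*

*(i) $\mathcal P$ is AST.*

*(ii) There is no trap, and there is no symbol $f$ such that Thm. 5(a) applies to $\mathcal L=\{f(\bar x)\}$ with weight 1.*

*(iii) There is no trap, and every class has a certificate.*

For example, $\mathcal P_2$ has no trap. With multiplier 2 for both arguments of $\mathsf h$ and 1 for those of $\mathsf c$, the only non-trivial condition is $b_{\mathsf a}\ge4p\,b_{\mathsf a}$. So $\mathcal P_2$ is AST iff $p\le1/4$.

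**Corollary 11 (Deciding AST).** *AST of context-free PTRSs is decidable in PSPACE.*

Termination of ordinary ground rewrite systems is decidable [8], so one might hope to treat ground PTRSs as well. But matching a single constant already prevents this.

**Theorem 12 (Ground Systems).** *AST is undecidable for ground PTRSs, even if every left-hand side is a constant or a unary symbol applied to a constant.*

## 5 Deciding PAST Based on Linear Interpretations

For PAST, we require a strict decrease as in [1]. A PTRS is *right-linear* if no variable occurs twice in an outcome.

**Theorem 13 (Characterizing PAST).** *Let $\mathcal P$ be context-free, and suppose that it is right-linear or has at most one rule per symbol. Then $\mathcal P$ is PAST iff there is an interpretation with finite values such that every rule satisfies (1) and*
$$b_f\ge1+\sum_jp_j[r_j]_0.\tag{3}$$
*In particular, PAST of these systems is decidable in PSPACE.*

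*Example 14 (An Irrational Threshold).* For $0<p<1$, consider
$$\mathsf g(x)\to\{p:\mathsf g(\mathsf g(x)),\ 1-p:\mathsf c(x,x)\}.$$
It is best to choose multipliers 1 and constant 0 for $\mathsf c$. Then (1) becomes $m\ge pm^2+2(1-p)$, which has a solution in $[1,\infty)$ iff $p\le p^*=(2-\sqrt2)/4\approx0.146$.

For $p\le p^*$, the value $m=1/(2p)$ works, and (3) becomes the solvable inequality $b\ge1+(p+\frac12)b$. For $p>p^*$ we have $m=\infty$, so (2) fails. Thus the system is PAST for $p\le p^*$ and not even AST for $p>p^*$.

The additional hypothesis in Thm. 13 cannot be dropped.

**Proposition 15 (PAST without Finite Multipliers).** *The context-free PTRS*
$$\mathsf f(x)\to\{\tfrac14:\mathsf f(\mathsf h(x,x)),\ \tfrac34:x\},\qquad\mathsf h(x,y)\to\mathsf c(x,x),\qquad\mathsf h(x,y)\to\mathsf c(y,y)$$
*is PAST, but (1) has no finite solution.*

## 6 Conclusion

Weighting occurrences by their contexts gives a single non-termination criterion for all PTRSs. On context-free systems it leads to an exact characterization of AST and to a decision procedure, which answers the question of [10] for this class.

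For PAST, our results are less complete. We do not know whether Thm. 5(b) holds with unrestricted (Look), or whether PAST is decidable for context-free systems that have both duplication and several rules per symbol. We have not implemented the criterion.

## A Appendix

We freely use that an RST can be instantiated and placed in a context, and that non-negative supermartingales converge almost surely.

### A.1 Proofs for Section 3

Put $\rho_n(s)=1$ for $n\le0$. For $n\ge0$, put
$$\rho_{n+1}(s)=\max\Big\{\sum_jp_j\rho_n(s_j)\ \Big|\ s\to\{p_j:s_j\}_j\Big\},\qquad\max\emptyset=0.$$
So $\rho_n(s)$ is the largest probability of making at least $n$ steps from $s$. It is attained by a finite RST and does not increase with $n$. Every finite RST with root $s$ satisfies
$$\rho_n(s)\ge\sum_{v\text{ leaf}}p_v\,\rho_{n-d(v)}(t_v).\tag{4}$$

**Lemma 16.** *A term $s$ is AST iff $\rho_n(s)\to0$.*

*Proof.* The "if" direction is clear. Conversely, each term admits finitely many steps, so $\rho=\lim_n\rho_n$ satisfies $\rho(s)=\max\sum_jp_j\rho(s_j)$. Always choosing a maximizing step gives an RST with $\sum_{d(v)=n}p_v\rho(t_v)=\rho(s)$ for all $n$. Its run is infinite with probability at least $\rho(s)$. ∎

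The next lemma gives the meaning of $\sqsupseteq$. Let $z_n=\min_{t\in\mathcal L}\rho_n(t)/w_t$.

**Lemma 17.** *Let $s\sqsupseteq L$ and $0<\eta<1$. There is a $\delta>0$ such that*
$$\rho_n(s\tau)\ge(1-\eta)\Big(L_0z+\sum_xL_xy_x\Big)$$
*for all $n\ge0$, all substitutions $\tau$, and all $z,y_x\in[0,\delta]$ with $z\le z_n$ and $y_x\le\rho_n(x\tau)$ for $x\in\mathcal V(s)$.*

*Proof.* We use induction on the derivation. Only variables of $s$ have non-zero coefficients in $L$. Since $\eta$ is arbitrary, it suffices to obtain the factor $(1-\eta)^2$.

*(Base) and (Loop).* Let $Y=L_0z+\sum_xL_xy_x$. For (Base), run optimal trees for horizon $n$ on the copies of the terms $x\tau$, one after the other. For (Loop), first run the $\tau$-instance of an optimal tree for $t$. Each of its leaves still contains $k_x$ disjoint copies of each $x\tau$, which we then treat in the same way. In both cases, the probability that none of these phases makes $n$ steps is at most $e^{-Y}$. For small $\delta$ we have $1-e^{-Y}\ge(1-\eta)Y$.

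*(Step).* Use $\rho_n(s\tau)\ge\rho_{n+1}(s\tau)\ge\sum_jp_j\rho_n(s_j\tau)$.

*(Inst).* By induction, for small $\delta$ the numbers $y'_x=(1-\eta)(K^x_0z+\sum_{x'}K^x_{x'}y_{x'})$ satisfy $y'_x\le\rho_n(x\sigma\tau)$. They tend to 0 with $\delta$. So we may apply the induction hypothesis for $s\sqsupseteq L$ to $\sigma\tau$, $z$, and the $y'_x$.

*(Look).* Put $a=K_x$ and $R=L_0z+\sum_{x'\ne x}L_{x'}y_{x'}$. If $a=0$, use the first premise with $y_x=0$. Otherwise, let $\delta_1\le1$ work for both premises, and put $\theta=p_{\min}\delta_1$. Choose $\delta\le\delta_1$ so small that we always have
$$R+ay_x\le\theta\qquad\text{and}\qquad R\le\eta a\theta.$$
Let $y=\rho_n(x\tau)$. If $y\ge\theta$, then $\rho_n(s\tau)\ge y\ge R+ay_x$, and we are done.

So let $y<\theta$. We build an RST with root $x\tau$. Give each node $v$ the value $y_v=\rho_{n-d(v)}(t_v)$, and expand it by a maximizing step iff $0<y_v<\theta$. The tree is finite, since nodes of depth $n$ have value 1.

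The value of an inner node is the weighted average of the values of its children. Hence every leaf is either a *miss* with $y_v=0$ or a *hit* with $\theta\le y_v\le\theta/p_{\min}=\delta_1$. Moreover, $\sum_{\text{hits}}p_vy_v=y$. So the total probability $q$ of the hits is at most $y/\theta$.

Run this tree in $s\tau$ at the unique position of $x$. The leaf $v$ then carries $s\tau_v$, where $\tau_v$ maps $x$ to $t_v$ and agrees with $\tau$ elsewhere.

- At a hit, apply the second premise with horizon $n-d(v)$, with $y_v$ for $x$, and with all other numbers 0. This gives $\rho_{n-d(v)}(s\tau_v)\ge(1-\eta)ay_v$.
- At a miss, apply the first premise with horizon $n$, with 0 for $x$, and with the other numbers unchanged. This gives $\rho_{n-d(v)}(s\tau_v)\ge\rho_n(s\tau_v)\ge(1-\eta)R$.

Since $qR\le\eta ay$ and $y\ge y_x$, inequality (4) yields
$$\rho_n(s\tau)\ge(1-\eta)\big(ay+(1-q)R\big)\ge(1-\eta)^2(ay_x+R).\qquad∎$$

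**Proof of Theorem 5.** (a) Choose $\eta$ with $(1-\eta)E_t\ge w_t$ for all $t$, and let $\delta$ work in Lemma 17 for all leaves. Apply the lemma with the identity substitution, $y_x=0$, and $z=\min(\delta,z_n)$. All leaves have positive depth, so (4) gives
$$\rho_{n+1}(t)\ge\sum_vp_v\rho_n(t_v)\ge w_t\min(\delta,z_n).$$
Thus $z_{n+1}\ge\min(\delta,z_n)$, and hence $z_n\ge\min(\delta,z_0)>0$ for all $n$. By Lemma 16, $\mathcal P$ is not AST.

(b) Suppose that we are given RSTs $\mathfrak R_t$ with root $t$ for $t\in\mathcal L$. Put $z=\min_t\operatorname{edl}(\mathfrak R_t)/w_t$. From a derivation of $s\sqsupseteq L$, a substitution $\tau$, and RSTs $\mathfrak R_x$ with roots $x\tau$, we construct an RST with root $s\tau$ and
$$\operatorname{edl}\ge L_0z+\sum_xL_x\operatorname{edl}(\mathfrak R_x).\tag{5}$$
The construction is by induction on the derivation.

- (Base): run $\mathfrak R_x$ at every occurrence of every variable $x$, from left to right.
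- (Loop): run the $\tau$-instance of $\mathfrak R_t$. At each leaf, continue with $\mathfrak R_x$ at the leftmost $k_x$ occurrences of each $x$.
- (Step): perform the step and attach the trees for the premises.
- (Inst): use the trees for the premises $x\sigma\sqsupseteq K^x$ as inputs for the premise $s\sqsupseteq L$.
- (Look) in place: run $\mathfrak R_x$ at the position of $x$. At each leaf, attach the tree for the first premise, with the updated substitution and the one-node tree for $x$.

Attaching trees with $\operatorname{edl}\ge e$ at all leaves of a tree $\mathfrak R$ gives $\operatorname{edl}\ge\operatorname{edl}(\mathfrak R)+e$. Indeed, either the leaves of $\mathfrak R$ have total probability 1, or $\operatorname{edl}(\mathfrak R)=\infty$. This proves (5). In every case, the output up to depth $n$ depends only on the inputs up to depth $n$.

Now attach these trees to the leaves of the $\mathfrak T_t$, using the identity substitution and one-node trees $\mathfrak R_x$. This maps the family $(\mathfrak R_t)_t$ to a new family. If two families agree up to depth $n$, their images agree up to depth $n+1$. So iterating the map converges, level by level, to a fixed point. By (5), this fixed point satisfies $\operatorname{edl}(\mathfrak R_t)\ge1+w_tz$ for all $t$. For a term $t$ attaining the minimum $z$, this forces $\operatorname{edl}(\mathfrak R_t)=\infty$. ∎

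**Proof of Proposition 7.** *Thm. 1 for finite trees.* We may replace $\mathcal P$ by the single rule $t\to\{p_v:t_v\}_{v\text{ leaf}}$. Every RST of this rule expands to a $\mathcal P$-RST with the same termination probability and at least the same $\operatorname{edl}$. Take $\mathcal L=\{t\}$ and $w_t=1$.

We always have $t\sqsupseteq1$. If $t$ is linear, (Look) in place gives $t\sqsupseteq1+\sum_x|t|_x\,x$. If $\mathfrak T$ is nvd, then no step decreases the number of occurrences of a variable, so (Loop) gives the same form.

By induction on $s$, there is a form $L$ with $s\sqsupseteq L$ and $L_0\ge\#(t,s)$. This is clear for variables. Otherwise, choose an optimal set of occurrences. If it omits the root, apply (Inst) to $f(\bar x)\sqsupseteq\sum_ix_i$, where $f$ is the root symbol of $s$. If it contains the root, then $s=t\sigma$. For $\operatorname{maxOO}$, the set then has one element. For $\operatorname{maxNO}$, it has at most $1+\sum_x|t|_x\operatorname{maxNO}(t,x\sigma)$ elements. In both cases, apply (Inst) to the form for $t$. Thm. 1 now follows from Thm. 5.

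*Failure on $\mathcal P_1$.* Let $\mathfrak T$ be a $\mathcal P_1$-RST of positive height with root $t$. The *side depth* of a position is the number of times that the path to it enters a second or third argument of $\mathsf f$. Rewriting never increases the largest side depth of an $\mathsf f$, and $t$ contains an $\mathsf f$. So $t$ can occur in a leaf only at side depth 0.

The positions of side depth 0 lie on one path, so $\operatorname{maxOO}(t,t_v)\le1$. Always following the outcome $\mathsf 0$ leads to a leaf with fewer symbols $\mathsf f$ than $t$. Hence the expected value of $\operatorname{maxOO}$ is below 1.

Now let $t$ be linear or $\mathfrak T$ be nvd. Then every step instantiates $y$ by a ground term. In a linear term this is forced, and such a step preserves linearity. In an nvd tree, even the whole redex is ground. Otherwise, following the outcome $\mathsf 0$ from a first non-ground redex would reach a leaf that has lost a variable occurrence.

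Let $N_{d,k}(u)$ count the positions of side depth $d$ in $u$ with a subterm $\mathsf f(u_1,\mathsf s^k(u_2),u_3)$, where $u_2$ has root $\mathsf f$ or $\mathsf 0$. Every step takes place at such a position for some $(d,k)$. It decreases $N_{d,k}$ and increases no $N_{d',k'}$ with a lexicographically smaller index. For the least index used on the path to a leaf $v$, we get $N_{d,k}(t_v)<N_{d,k}(t)$. This excludes an occurrence of $t$ at side depth 0, so $\operatorname{maxNO}(t,t_v)=0$. ∎

### A.2 Proofs for Section 4

**Lemma 18.** *A context-free PTRS is AST if all flat terms are AST.*

*Proof.* We first make an observation on projections. Suppose that each node $v$ of an RST is assigned a term $u_v$. Suppose also that each step either leaves this term unchanged or is *active*, which means that it rewrites $u_v$ with the same probabilities. If $a(v)$ is the number of active steps before $v$, then $\rho_{n-a(v)}(u_v)$ is a supermartingale. So the probability of at least $n$ active steps is at most $\rho_n(u_{\text{root}})$. If $u_{\text{root}}$ is AST, there are almost surely only finitely many active steps.

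We now use induction on terms. Consider an RST with root $f(s_1,\dots,s_k)$, where the $s_i$ are AST. Each term in the tree consists of a *skeleton*, reachable from $f(\bar x)$, in which every occurrence of a variable $x_i$ is replaced by some term reachable from $s_i$. We call these subterms *copies*. As left-hand sides are flat, each step either rewrites the skeleton or rewrites inside one copy.

By projection, there are almost surely only finitely many skeleton steps. Next, fix a node and cut its subtree before each first skeleton step. The node has finitely many copies, and each is AST because it is reachable from an AST term. By projection to each copy, the run of the cut subtree is almost surely finite. Since there are only countably many nodes, the whole run is almost surely finite. ∎

**Proof of Theorem 10.**

**(i) ⇒ (ii).** Given a trap, we can always rewrite one of its symbols so that every outcome again contains one. This gives an RST without leaves. The remaining assertion is Thm. 5(a).

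**(ii) ⇒ (iii).** Fix a class $S$ and $f\in S$, and let $\mathcal L=\{f(\bar x)\}$ with weight 1. Define
$$m_{g,i}=\sup\{L_{x_i}\mid g(\bar x)\sqsupseteq L\},\qquad
b_g=\begin{cases}1&\text{if }g=f,\\ \sup\{L_0\mid g(\bar x)\sqsupseteq L\}&\text{if }g\in S\setminus\{f\},\\ 0&\text{if }g\notin S.\end{cases}$$
By (Base), $m_{g,i}\ge1$. Since $g(\bar x)$ is linear, (Look) lets us approach all these values simultaneously. So there is an increasing sequence of finite interpretations $[\cdot]^k$ converging to $[\cdot]$ such that each $g(\bar x)$ has a derivable form that is coefficientwise at least $[g(\bar x)]^k$.

By (Base) and (Inst), every term $r$ has a derivable form that is at least $[r]^k$. Moreover, $[r]^k$ increases to $[r]$. Applying (Step) and taking limits gives (1) for all rules, and (2) for the rules of $S\setminus\{f\}$. If (2) failed for a rule of $f$, then for large $k$ its one-step tree would satisfy Thm. 5(a), contrary to (ii).

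Finally, if $g\in S$ calls $g'\in S$, then (2) gives $b_g\ge p_{\min}b_{g'}$. As $S$ is strongly connected and $b_f=1$, all $b_g$ with $g\in S$ are positive and finite.

**(iii) ⇒ (i).** Start with the set $\Gamma$ of all symbols. As long as $\Gamma\neq\emptyset$, it is not a trap. So it contains a symbol each of whose rules has an outcome without symbols from $\Gamma$, and we remove this symbol. This orders the symbols so that every rule for $g$ has an outcome containing only symbols before $g$. Fix one such *lucky* outcome per rule.

*Claim. Let $S$ be a class and $f\in S$. In every RST with root $f(\bar x)$, almost surely only finitely many steps rewrite a symbol of $S$.*

Take a certificate for $S$ and put $\Phi(s)=[s]_0$. For each context $C$ there are $A\ge0$ and $\mu\ge1$, possibly infinite, with
$$\Phi(C[u])=A+\mu\,\Phi(u)\quad\text{for all }u.\tag{6}$$
All symbols in the tree are reachable from $S$ in the call graph. So those outside $S$ have no symbols of $S$ in their outcomes. By (1), (2), and (6), $\Phi$ is therefore a non-negative supermartingale with finite initial value. It is finite at every node and almost surely bounded along the run.

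We define a second interpretation $[\cdot]'$, which agrees with the certificate outside $S$. For $g\in S$, following the order of the symbols, let $r$ range over the lucky outcomes of the rules for $g$ and put
$$m'_{g,i}=\max\big(1,\max_r[r]'_{x_i}\big),\qquad b'_g=1+\max_r[r]'_0.$$
If $m_{g,i}$ is finite, then by (1) all original multipliers on paths to $x_i$ in $r$ are finite. By (2), the same holds for paths to symbols of $S$ in $r$. By induction along the order, $b'_g$ is finite, and $m'_{g,i}$ is finite whenever $m_{g,i}$ is. So there is a finite $\beta\ge1$ with $m'_{g,i}\le\beta m_{g,i}$ and $b'_g\le\beta b_g$ for all $g\in S$.

Put $U(s)=[s]'_0$. If $s$ has $k$ occurrences of symbols from $S$, then
$$U(s)\le\beta^k\,\Phi(s)\qquad\text{and}\qquad k\le\Phi(s)/\min_{g\in S}b_g.$$
Hence $U$, too, is finite at every node and almost surely bounded along the run.

Let $X=(p_{\min}/2)^U\in(0,1]$. A step at a symbol outside $S$ does not increase $U$ in expectation. By Jensen's inequality, it does not decrease $X$ in expectation. At a symbol of $S$, the lucky outcome decreases $U$ by at least 1, by the analogue of (6) for $U$. So the expected next value of $X$ is at least $p_{\min}\cdot(2/p_{\min})X=2X$.

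Summing these increments and using $X\le1$, we obtain
$$\mathbb E\Big[\sum_{\text{steps at symbols of }S}X\Big]\le1,$$
where $X$ is evaluated before the step. Along almost every run, $X$ is bounded away from 0. So almost every run has finitely many such steps, which proves the claim.

Enumerate the classes as $S_1,\dots,S_l$ so that calls lead only to the same or an earlier class. Let $\mathcal P^i$ consist of the rules for $S_1\cup\dots\cup S_i$, over the full signature. The empty system $\mathcal P^0$ is AST.

Suppose that $\mathcal P^{i-1}$ is AST, and consider a $\mathcal P^i$-RST with root $g(\bar x)$. If $g\notin S_i$, it has no steps at symbols of $S_i$. If $g\in S_i$, its run almost surely has finitely many, by the claim. From each of its countably many nodes, an infinite continuation using only $\mathcal P^{i-1}$ has probability 0. So $g(\bar x)$ is AST for $\mathcal P^i$, and $\mathcal P^i$ is AST by Lemma 18. By induction, $\mathcal P=\mathcal P^l$ is AST. ∎

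**Proof of Corollary 11.** The removal procedure above runs in polynomial time, and it removes all symbols iff there is no trap. For each class, try all choices of which multipliers are infinite. Discard a choice if it makes the right side of (1) or (2) infinite while the left side is finite. The remaining conditions form a system of real polynomial inequalities of polynomial size. Solvability of such systems is in PSPACE [3]. ∎

**Proof of Theorem 12.** Consider a probabilistic finite automaton with initial state $q_0$, accepting states $F$, and a rational stochastic matrix $M_\ell$ for each letter $\ell$. It is undecidable whether some word is accepted with probability greater than $1/2$ [7,15]. We may assume $q_0\notin F$, since otherwise the empty word is a witness.

Regard states as constants and letters as unary symbols. Take the following rules for all letters $\ell$ and states $q$, omitting outcomes of probability 0:
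$$\mathsf a\to\mathsf e(\mathsf b),\qquad\mathsf b\to q_0,\qquad\mathsf b\to\{\tfrac12:\ell(\mathsf b),\ \tfrac14:\mathsf c(\mathsf a,\mathsf a),\ \tfrac14:\mathsf 0\},$$
$$\ell(q)\to\{M_\ell(q,q'):q'\}_{q'},\qquad\mathsf e(q)\to\mathsf c(\mathsf a,\mathsf a)\ \text{ if }q\in F,\qquad\mathsf e(q)\to\mathsf 0\ \text{ if }q\notin F.$$
We call a step with a rule of the third kind a *guess*.

Suppose that $\ell_1\cdots\ell_n$ is accepted with probability $\alpha>1/2$. Starting from $\mathsf a$, guess $\ell_n,\dots,\ell_1$, and stop if $\mathsf b$ disappears. Otherwise, rewrite $\mathsf b$ to $q_0$, consume the letters, and rewrite $\mathsf e(q)$. The expected number of occurrences of $\mathsf a$ in the leaves is $(1-2^{-n})+2^{-n}\cdot2\alpha>1$. By Thm. 5(a), the system is not AST.

Now suppose that no such word exists. Give each occurrence of $\mathsf a$ or $\mathsf b$ the value 1. Give the state $q$ in a subterm $\mathsf e(\ell_n(\cdots\ell_1(q)\cdots))$ twice the probability that $\ell_1\cdots\ell_n$ is accepted from $q$. All other occurrences have value 0.

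The rule $\mathsf b\to q_0$ does not increase the total value of a term, and all other rules preserve it in expectation. So the total value converges almost surely in every RST. Each guess changes it by 1 with probability $1/2$. By the conditional Borel–Cantelli lemma, there are almost surely only finitely many guesses.

Finally, assign weight 1 to $q_0$, weight 2 to $\mathsf b$, weight 3 to $\mathsf a$, weight 7 to all letters and all other states, and weight 0 to the remaining symbols. Every outcome of a step other than a guess decreases the total weight. So the system is AST. ∎

### A.3 Proofs for Section 5

**Proof of Theorem 13.** If the interpretation exists, then every step decreases $[\cdot]_0$ by at least 1 in expectation. So an RST with root $s$ has $\operatorname{edl}\le[s]_0$, as in [1].

Conversely, let $\mathcal P$ be PAST. Define interpretations $[\cdot]^k$ by $m^0_{f,i}=1$, $b^0_f=0$, and
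$$m^{k+1}_{f,i}=\max\Big(1,\ \max\sum_jp_j[r_j]^k_{x_i}\Big),\qquad b^{k+1}_f=\max\Big(1+\sum_jp_j[r_j]^k_0\Big).$$
The maxima over sums range over the rules for $f$, with $\max\emptyset=0$. This sequence is increasing. If it is bounded, its limit satisfies (1) and (3). It remains to prove boundedness.

*Case 1: $\mathcal P$ is right-linear.* Then all multipliers remain 1. If $b^k$ is unbounded, let $w\ne0$ be a limit point of $b^k/\|b^k\|_\infty$. Write $w(r)$ for the sum of $w_g$ over all symbol occurrences $g$ in $r$. From $b^k\le b^{k+1}$, we obtain that every $f$ with $w_f>0$ has a rule with $w_f\le\sum_jp_jw(r_j)$.

Let $\mathcal L=\{f(\bar x)\mid w_f>0\}$, with these weights. Then (Base), (Loop), and (Look) in place give $g(\bar x)\sqsupseteq w_g+\sum_ix_i$ for all $g$. By (Inst), each $r_j$ has a form with constant $w(r_j)$. So Thm. 5(b) contradicts PAST.

*Case 2: $\mathcal P$ is not right-linear.* Then each symbol has at most one rule, and some symbol has arity at least 2. For finite PTRSs with such a symbol, PAST implies that
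$$V(s)=\sup\{\operatorname{edl}(\mathfrak T)\mid\mathfrak T\text{ has root }s\}$$
is finite for every $s$ [9]. We show by induction on $k$ that
$$V(s\tau)\ge[s]^k_0+\sum_x[s]^k_x\,V(x\tau)\quad\text{for all }s,\tau.\tag{7}$$
For fixed $k$, it suffices to treat $s=f(\bar x)$; the general case follows by structural induction. If $k=0$ or $f$ has no rule, evaluate the arguments one after the other.

For the step to $k+1$, take the unique rule for $f$, and let $I=\{i\mid\sum_jp_j[r_j]^k_{x_i}<1\}$. First evaluate the arguments in $I$ by almost optimal trees. Then apply the rule and use (7) for its outcomes. This gives
$$V(f(\bar x)\tau)\ge\sum_{i\in I}V(x_i\tau)+1+\sum_jp_j\Big([r_j]^k_0+\sum_{i\notin I}[r_j]^k_{x_i}V(x_i\tau)\Big),$$
which is (7) for $k+1$.

Now let $\tau$ map each $x_i$ to a left-hand side, so that $V(x_i\tau)\ge1$. Then $V(f(\bar x)\tau)$ bounds all $b^k_f$ and $m^k_{f,i}$. Decidability follows from [3]. ∎

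**Proof of Proposition 15.** Condition (1) forces $m_{\mathsf h,1},m_{\mathsf h,2}\ge2$, and hence $m_{\mathsf f,1}\ge m_{\mathsf f,1}+\frac34$. So it has no finite solution.

Let $N$ be the length of the run. We show by induction on $s$ that, for some $\alpha>1$, the moment $\mathbb E[N^\alpha]$ is bounded over all finite RSTs with root $s$. By monotone convergence, this implies PAST. Variables are trivial. Otherwise, let $\alpha>1$ work for all arguments of $s$, and fix a finite RST with root $s$.

We use skeletons and copies as in Lemma 18. Give each copy a counter for the steps made inside it, which is inherited under duplication. For a copy $u$ with counter $j$, let $Z$ be the supremum of $\mathbb E[(j+N)^\alpha]$ over the finite RSTs with root $u$. Then $Z\ge j^\alpha$, the initial values of $Z$ are finite, and a step inside a copy does not increase its $Z$ in expectation.

Let $j_1,\dots,j_M$ be the counters of all copies that are erased during the run or present at its end. At most $J=\sum_ij_i$ steps take place inside copies.

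First let $s=\mathsf f(u)$. Let $K$ count the *unfoldings*, i.e., the skeleton steps with outcome $\mathsf f(\mathsf h(x,x))$. Then $\mathbb P(K\ge n)\le4^{-n}$. On skeletons, define
$$\nu(x)=1,\qquad\nu(\mathsf f(a))=\nu(a),\qquad\nu(\mathsf c(a,b))=\nu(a)+\nu(b),$$
$$\nu(\mathsf h(a,b))=\nu(a)+\nu(b)+\max(\nu(a),\nu(b)).$$
The sum of $\nu$ and the number of erased copies is initially 1. It at most triples in an unfolding and does not increase otherwise. So $M\le3^K$. Every $\mathsf h$-step of the skeleton erases a copy, so there are at most $K+1+3^K$ skeleton steps.

Fix $n$, and stop the run at the $(n+1)$-th unfolding, if there is one. Weight each present copy by the product of the following factors along its skeleton path: 1 for $\mathsf c$, 2 for $\mathsf h$, and $n+1-i$ for $\mathsf f$ after $i$ unfoldings. Erased copies have weight 1.

The weighted sum of the values $Z$ is a supermartingale. For steps inside copies, this was noted above. If the arguments of $\mathsf h$ have weighted sums $B$ and $B'$ and the context has weight $\mu\ge1$, then doubling the first one turns $\mu(2B+2B')$ into at most $2\mu B+B'$; the other rule is symmetric. For $\mathsf f$-steps, use $\frac14\cdot4(n-i)+\frac34\le n+1-i$.

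Writing $Z_0$ for the initial value of $Z$, we get $\mathbb E[\mathbf 1_{K=n}\sum_ij_i^\alpha]\le(n+1)Z_0$. Since $J^\alpha\le M^{\alpha-1}\sum_ij_i^\alpha$, Hölder's inequality gives, for $1\le\beta<\alpha$,
$$\mathbb E[\mathbf 1_{K=n}J^\beta]\le\big(3^{n(\alpha-1)}(n+1)Z_0\big)^{\beta/\alpha}\cdot4^{-n(1-\beta/\alpha)}.$$
At $\beta=1$, the base of the exponential in $n$ is $(3/4)^{1-1/\alpha}<1$. So for some $\beta>1$ with $3^\beta<4$, these bounds are summable. Then $\mathbb E[J^\beta]$ and $\mathbb E[(K+1+3^K)^\beta]$ are bounded independently of the tree, and so is $\mathbb E[N^\beta]$.

If $s$ has root $\mathsf h$ or $\mathsf c$, then $M\le3$ and there is at most one skeleton step. The same supermartingale, without the factor for $\mathsf f$, bounds $\mathbb E[J^\alpha]$ and hence $\mathbb E[N^\alpha]$. ∎
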